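\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nrem}[thm]{Notational Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\J}{\mathbb J}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\wt}{\widetilde}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Tracy--Widom law and BBP transition for transformed spiked matrices with orthogonally invariant noise}
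\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the matrix obtained by applying a nonlinear function to each entry of a rank-one signal plus orthogonally invariant noise. The entries of such a matrix are dependent and its law is no longer invariant. For ensembles with an analytic potential, at any coupling strength, and for odd non-degenerate transformations that may be discontinuous or random, we locate the Baik--Ben Arous--P\'ech\'e (BBP) transition. Below it, the top eigenvalues have GOE edge statistics, and the largest one follows the Tracy--Widom law. Above it, one eigenvalue separates and we compute its limit. The threshold and the scale of the fluctuations are explicit in terms of the limiting spectrum of the noise and two Gaussian integrals of the transformation.
\end{abstract}

\section{Introduction}

Data matrices are often quantized, passed through an activation function, or deliberately preprocessed before their principal components are computed. A basic model for this situation is
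\begin{equation}\label{eq:model}
M=W+\sqrt\lambda\,xx^T,\qquad \wt M_{ij}=N^{-1/2}f(\sqrt N M_{ij}),
\end{equation}
where $W$ is an $N\times N$ symmetric noise matrix, $x$ is a unit vector and $\lambda$ is the signal-to-noise ratio (SNR). To test for the signal with the top eigenvalues of $\wt M$, one has to know when an eigenvalue separates, and how the top eigenvalues fluctuate when none does.

For Wigner noise and smooth $f$, both questions were answered by A.~Lee and J.~O.~Lee \cite{LL}, following the first-order analysis in \cite{LKZ,PWBM}. Their argument rests on the fact that an entrywise function of a Wigner matrix is again a Wigner matrix. In kernel methods and neural networks, which motivate the model, the entries to which $f$ is applied are dependent, and this fact is not available.

The standard model of dependent noise is an orthogonally invariant matrix; see, e.g., \cite{BCMS}. The class contains the Wishart matrices and the ensembles with density proportional to $e^{-N\Tr V(W)/2}$. Their edge statistics are known from the joint law of the eigenvalues \cite{BEY}, but an entrywise transformation destroys the invariance and with it this law. Thus $\wt M$ belongs to neither of the two classical families for which universality is understood. Speicher and Wendel \cite{SW} found its limiting spectral distribution for polynomial $f$ and $\lambda=0$. It is that of $aW+bG$, where $G$ is an independent GOE matrix and $a,b$ depend on $f$. We ask whether this equivalence also governs the individual eigenvalues at the edge.

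\subsection{Contributions}

We show that it does. Let $K$ be the inverse of the Cauchy transform of the limiting spectral distribution of $aW+bG$, let $\theta_*$ be its critical point, and put $\lambda_e=\lambda a^2\theta_*^2$. Under Assumptions \ref{as:noise} and \ref{as:map} we prove the following.
\begin{itemize}
\item (Subcritical case) If $\lambda_e<1$, the top eigenvalues of $\wt M$, centered and multiplied by $(2/K''(\theta_*))^{1/3}N^{2/3}$, have the same joint limit as those of the GOE.
\item (Supercritical case) If $\lambda_e>1$, exactly one eigenvalue separates from the upper edge, and it converges to $K(1/(a\sqrt\lambda))$.
\end{itemize}
The precise statement is Theorem \ref{thm:main}. Neither the interaction in $W$ nor the nonlinearity of $f$ is assumed to be small, and $f$ need not be continuous. To our knowledge, edge universality was not previously known for entrywise transformations of general invariant ensembles, even without a spike.

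The usual route would begin with a local law for $\wt M$ on the scale $N^{-2/3}$, which is difficult without independent rows or invariance. We avoid it. We first write $W=Z+\sqrt t\,G$, up to a small error in total variation, with $t>0$ independent of $N$. Given $Z$, the entries of $\wt M$ are independent, and the edge universality theorem of \cite{AEKS} can be used. The difficulty is then to verify its hypotheses. The conditional mean of $\wt M$ is a nonlinear function of $Z$ with norm of order one, and a single outlier of this matrix could destroy the Tracy--Widom law. We exclude outliers by a first moment bound on a spherical integral. The conditional variances also vary by order one from entry to entry, and we show that the associated Dyson equation nevertheless reduces to a scalar equation near the edge.

\subsection{Applications}

\textbf{Testing with correlated noise.} The ratio of consecutive top eigenvalue gaps is the test statistic of Onatski \cite{Ona}. By Theorem \ref{thm:main}, its null limit for $\wt M$ is the same as for the GOE, so the test can be calibrated without knowing $V$ or $f$.

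\textbf{Quantized data and kernel matrices.} The theorem covers rounding to a grid and one-bit measurements with random sign flips. For Wishart noise, $\wt M$ is an inner-product kernel matrix. See Section \ref{sec:ex}.

\subsection{Related Works}

The transition is named after \cite{BBP}; for invariant noise without a transformation, see \cite{BGN}. Spectra of kernel matrices were studied in \cite{CS}, and their norm for odd kernels in \cite{FM}. Even components of the nonlinearity can produce outliers in the absence of any signal \cite{FM,BP}. Local laws and Tracy--Widom statistics for sample covariance matrices with nonlinear data are treated in \cite{FMPW,TWnl}. Those matrices are built from independent samples, a structure that a general invariant ensemble does not have. Our edge condition \eqref{eq:edge} is the one familiar from deformed Wigner matrices \cite{LS}.

Several ideas in the proof come from earlier work. The use of a Gaussian component goes back to Johansson \cite{Joh}, and its construction by a truncated reverse heat flow to \cite{EPRSY}, for independent entries and times tending to zero. A free analogue with time of order one is behind \cite{BV}. We also use time reversal of diffusions \cite{Fol}, a stochastic representation of the Burgers equation as in \cite{CI}, and Stein's method on the orthogonal group \cite{CM}. Spherical integrals and their annealed versions are used as in \cite{GM,GH}.

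\subsection{Organization of the Paper}

Section \ref{sec:main} defines the model and states the theorem. Section \ref{sec:outline} deduces it from three propositions. Section \ref{sec:ex} gives examples and Section \ref{sec:conc} lists open problems. The propositions are proved in Appendices \ref{app:A}--\ref{app:C}.

\begin{nrem}
The eigenvalues of $A$ are $\mu_1(A)\ge\mu_2(A)\ge\cdots$, and ESD means empirical spectral distribution. We write $\|A\|$ and $\|A\|_F$ for the operator and Frobenius norms, $\|A\|_\hs=N^{-1/2}\|A\|_F$ and $\langle A\rangle=N^{-1}\Tr A$. The all-ones matrix is $\J$, and $\xi$ is a standard Gaussian variable. Limits of random quantities are in probability unless marked by $\Rightarrow$. The constants $c,C$ do not depend on $N$.

For a compactly supported probability measure $\alpha$, let $E_\alpha$ be the maximum of its support and $g_\alpha(z)=\int(z-y)^{-1}\dd\alpha(y)$. Let $K_\alpha$ be the inverse of $g_\alpha:(E_\alpha,\infty)\to(0,g_\alpha(E_\alpha+))$. The image of $\alpha$ under $y\mapsto ay$ is $\alpha_a$.
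\end{nrem}

\section{Main Result}\label{sec:main}

\subsection{Definition of the Model}

We give the real symmetric matrices the inner product $(A,B)=\frac N2\Tr AB$. Gradients, Hessians and Laplacians refer to it. The standard Gaussian vector of this space is the GOE matrix $G$, whose off-diagonal entries have variance $1/N$. For a set $\Omega$ of symmetric matrices, $\Omega_s$ is its open $s$-neighborhood in operator norm.

\begin{defn}[Analytic invariant ensemble]\label{def:ens}
An orthogonally invariant random symmetric matrix $W$ is an \emph{analytic invariant ensemble} if there are constants $r,L,R>0$ and compact conjugation-invariant sets $\Omega\subset\{\|X\|\le R\}$ with $\p(W\in\Omega)\to1$ such that:
\begin{itemize}
\item on $\Omega_r$ the law of $W$ has a smooth density $e^{-U}$;
\item for each $X\in\Omega$, the map $\nabla U$ extends holomorphically to the complex symmetric matrices $Y$ with $\|Y-X\|<r$, and $\|\nabla U(Y)\|\le L$ there.
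\end{itemize}
The ensemble is \emph{convex} if, in addition, $\Omega$ is convex and $\nabla^2U\ge c$ on $\Omega_r$.
\end{defn}

For the density proportional to $e^{-N\Tr V(W)/2}$ we have $\nabla U=V'(W)$, so the second condition asks that $V$ be analytic.

\begin{assump}\label{as:noise}
The noise $W$ is an analytic invariant ensemble. Its ESD converges to a deterministic measure $\rho$ with mean $0$ and variance $1$, and $\mu_1(W)\to E_\rho$. The SNR $\lambda\ge0$ is fixed. The spike $x$ is a deterministic unit vector with $\|x\|_\infty=o(N^{-1/4})$.
\end{assump}

We allow the measurable function $f$ to be random. In that case, independent copies of $f$, independent of $W$, are applied to the entries $i\le j$ in \eqref{eq:model}. Set
\[
a=\E[\xi f(\xi)],\qquad b^2=\E[f(\xi)^2]-a^2 .
\]

\begin{assump}\label{as:map}
The transformation has the following properties.
\begin{itemize}
\item It is odd: $f(-u)$ and $-f(u)$ have the same law for each $u$.
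\item For independent copies $f_1,f_2$ and all $k\ge1$, $\E|f_1(u)-f_2(u')|^k\le C_k(1+|u-u'|)^k$.
\item It is non-degenerate: $\inf_u\Var f(u+\sqrt t\,\xi)>0$ for every $t>0$.
\item We have $a\ge0$, $b>0$, and
\begin{equation}\label{eq:edge}
b^2\int\frac{\dd\rho_a(y)}{(E_{\rho_a}-y)^2}>1 .
\end{equation}
\end{itemize}
\end{assump}

The integral in \eqref{eq:edge} is infinite if $\rho$ has a square-root upper edge, so the condition is then automatic.

\subsection{Main Result}

Define
\[
K(\theta)=K_{\rho_a}(\theta)+b^2\theta,\qquad 0<\theta<g_{\rho_a}(E_{\rho_a}+).
\]
Its derivative is $b^2-\big(\int(K_{\rho_a}(\theta)-y)^{-2}\dd\rho_a(y)\big)^{-1}$. Hence $K''>0$, and by \eqref{eq:edge} $K'$ has a unique zero $\theta_*$. Put
\[
E_*=K(\theta_*),\qquad \gamma=\big(2/K''(\theta_*)\big)^{1/3},\qquad \lambda_e=\lambda a^2\theta_*^2 .
\]
The number $E_*$ is the upper edge of the free convolution of $\rho_a$ with the semicircle law of variance $b^2$.

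\begin{thm}\label{thm:main}
Let Assumptions \ref{as:noise} and \ref{as:map} hold.
\begin{itemize}
\item (Subcritical case) Let $\lambda_e<1$. There are random variables $\tau_N\to E_*$, on a possibly enlarged probability space, such that for every $k$ the vector
\[
\Big(\gamma N^{2/3}\big(\mu_j(\wt M)-\tau_N\big)\Big)_{j\le k}
\]
has the same limit in distribution as $\big(N^{2/3}(\mu_j(G)-2)\big)_{j\le k}$. In particular, the rescaled gaps between the top eigenvalues converge to those of the GOE. If the ensemble is convex, $\tau_N$ can be taken deterministic, and
\[
\gamma N^{2/3}\big(\mu_1(\wt M)-\tau_N\big)\Rightarrow TW_1 .
\]
\item (Supercritical case) Let $\lambda_e>1$. Then $\mu_1(\wt M)\to K\big(1/(a\sqrt\lambda)\big)>E_*$ and $\mu_2(\wt M)\to E_*$.
\end{itemize}
\end{thm}

If $W$ is the GOE and $a^2+b^2=1$, then $K(\theta)=\theta+1/\theta$ and $\lambda_e=\lambda a^2$, in agreement with \cite{LL}.

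\begin{rem}
We prove $\tau_N\to E_*$ but not $\tau_N-E_*=o(N^{-2/3})$. Under Assumption \ref{as:noise} the ESD of $W$ may converge arbitrarily slowly, so such a rate would need further hypotheses. The supercritical statement is of first order only.
\end{rem}

\section{Outline of the Proof}\label{sec:outline}

\subsection{Extraction of a Gaussian Component}

\begin{prop}\label{prop:gauss}
Let Assumption \ref{as:noise} hold. For every sufficiently small fixed $t\in(0,1)$ there is an orthogonally invariant matrix $Z$, independent of $G$ and with $\|Z\|\le C$, such that the following hold.
\begin{enumerate}
\item The total variation distance between $W$ and $Z+\sqrt t\,G$ tends to $0$.
\item The ESD of $Z$ converges to a measure $\nu$ with mean $0$ and variance $\sigma^2=1-t$. There is $\bar E\ge E_\nu$ with $\mu_1(Z)\le\bar E+o(1)$ and
\[
K_\nu(\theta)=K_\rho(\theta)-t\theta>\bar E\qquad(0<\theta<g_\rho(E_\rho+)).
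\]
\item If the ensemble is convex, $Z$ is supported on a convex set, where its negative log-density has Hessian at least $c$.
\end{enumerate}
\end{prop}

We fix such a $t$ and from now on replace $W$ by $Z+\sqrt t\,G$. Define
\[
h(u)=\E f(u+\sqrt t\,\xi),\qquad q(u)=\Var f(u+\sqrt t\,\xi),\qquad \bar q=\E q(\sigma\xi).
\]
Differentiating the Gaussian kernel and using Assumption \ref{as:map}, we see that $h$ is odd with $h',h''$ bounded, that $c\le q\le C$, and that $q$ is Lipschitz. All central moments of $f(u+\sqrt t\,\xi)$ are bounded uniformly in $u$. The same holds with $2t$ in place of $t$, which covers the diagonal entries. Gaussian integration by parts gives $\E h'(\sigma\xi)=a$.

Given $Z$, the entries of $\wt M$ are independent up to symmetry. For $i\ne j$, the mean and variance of $\sqrt N\wt M_{ij}$ are $h$ and $q$ evaluated at $\sqrt NZ_{ij}+\sqrt{\lambda N}x_ix_j$.

\subsection{Spectrum of the Conditional Mean}

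Let $(A_0)_{ij}=N^{-1/2}h(\sqrt NZ_{ij})$ and $K_0(\theta)=K(\theta)-\bar q\,\theta$. Fix $\theta_+>\theta_*$ in the domain of $K$, so close to $\theta_*$ that $K'<\bar q$ on $(0,\theta_+]$. If $\lambda_e<1$, we also require $a\sqrt\lambda\,\theta_+<1$. Then $K_0$ is strictly decreasing on $(0,\theta_+]$, so
\[
\omega_+:=K_0(\theta_+)<\omega_*:=K_0(\theta_*).
\]

\begin{prop}\label{prop:mean}
The ESD of $A_0$ converges to a measure $\varpi$ with $E_\varpi\le\omega_+$ and $K_\varpi=K_0$ on $(0,\theta_+)$. Moreover,
\begin{equation}\label{eq:noout}
\|A_0\|\le C\ \text{ with probability tending to one},\qquad \mu_1(A_0)\le\omega_++o(1).
\end{equation}
For each $\omega$ with $\re\omega>\omega_+$,
\begin{equation}\label{eq:iso}
\max_i\big|(\omega-A_0)^{-1}_{ii}-g_\varpi(\omega)\big|\to0,\qquad x^T(\omega-A_0)^{-1}x\to g_\varpi(\omega).
\end{equation}
\end{prop}

The edge of $\wt M$ is determined by the resolvent of $A_0$ near $\omega_*$. The bound \eqref{eq:noout} keeps the spectrum of $A_0$ at a fixed distance from that point.

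\subsection{The Dyson Equation}

We use the following special case of the edge local law and the edge universality theorem in \cite[Section 2]{AEKS}.

\begin{thm}[Alt, Erd\H os, Kr\"uger and Schr\"oder]\label{thm:AEKS}
Let $H=A+\mathcal W$ be real symmetric, with $A$ deterministic and $\|A\|\le C$. Let the entries of $\mathcal W$ be centered and independent up to symmetry, with $c\le N\E\mathcal W_{ij}^2\le C$ and $\E|\sqrt N\mathcal W_{ij}|^k\le C_k$ for all $k$. Put $\cS[T]=\E\,\mathcal WT\mathcal W$. For $\im z>0$ let $\sM(z)$ be the unique solution of
\begin{equation}\label{eq:MDE}
-\sM^{-1}=z-A+\cS[\sM],\qquad \im\sM>0 .
\end{equation}
Let $\varrho$ be the density whose Stieltjes transform is $\langle\sM\rangle$, and let $\tau$ be the maximum of its support. Suppose that $\|\sM(z)\|\le C$ for $|\re z-\tau|\le c$ and $0<\im z\le1$, and that
\[
\lim_{E\uparrow\tau}\frac{\varrho(E)}{\sqrt{\tau-E}}=\frac{\hat\gamma^{3/2}}{\pi},\qquad c\le\hat\gamma\le C .
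\]
Then the following hold, uniformly over all $H$ with the same constants.
\begin{enumerate}
\item For bounded $F$ with bounded gradient,
\[
\E F\big((\hat\gamma N^{2/3}(\mu_j(H)-\tau))_{j\le k}\big)-\E F\big((N^{2/3}(\mu_j(G)-2))_{j\le k}\big)\to0 .
\]
\item For deterministic unit vectors $y$ and fixed $z$ close enough to $\tau$ with $\im z>0$, we have $y^T((H-z)^{-1}-\sM(z))y\to0$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop:dyson}
Let either $H=\wt M$ and $\lambda_e<1$, or $H=\wt M-a\sqrt\lambda\,xx^T$. With probability tending to one, the conditional law of $H$ given $Z$ satisfies the hypotheses of Theorem \ref{thm:AEKS} with constants independent of $N$ and $Z$. Furthermore:
\begin{enumerate}
\item $\tau(Z)\to E_*$ and $\hat\gamma(Z)\to\gamma$.
\item For the second choice of $H$ and all $z$ close to $E_*$ with $\im z>0$, we have $x^T\sM(z)x\to-K^{-1}(z)$. Here $K^{-1}$ is the continuation of the inverse of $K$ on $(0,\theta_*)$.
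\item If the ensemble is convex, $N(\tau(Z)-\tau_N)$ is tight for some deterministic $\tau_N$.
\end{enumerate}
\end{prop}

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:gauss}, we can couple $W$ with $Z+\sqrt t\,G$ so that they are equal with probability tending to one.

Let $\lambda_e<1$. We apply part 1 of Theorem \ref{thm:AEKS} to $\wt M$ conditionally on $Z$, and then average over $Z$. By part 1 of Proposition \ref{prop:dyson}, this proves the claim with $\tau_N=\tau(Z)$. In the convex case, part 3 allows us to replace $\tau(Z)$ by a deterministic number.

Let $\lambda_e>1$, and put $s=a\sqrt\lambda$ and $H=\wt M-sxx^T$. The same argument gives $\mu_1(H),\mu_2(H)\to E_*$. By interlacing, $\mu_2(\wt M)\to E_*$. By the second parts of Theorem \ref{thm:AEKS} and Proposition \ref{prop:dyson}, $x^T(z-H)^{-1}x\to K^{-1}(z)$ on an open set of $z$. These functions are Cauchy transforms of probability measures supported in $(-\infty,E_*+o(1)]$, so the convergence extends to all real $z>E_*$. A number $z>\mu_1(H)$ is an eigenvalue of $\wt M$ exactly when $s\,x^T(z-H)^{-1}x=1$. The function $K^{-1}$ decreases from $\theta_*$ to $0$ on $(E_*,\infty)$, and $1/s<\theta_*$. Hence $\mu_1(\wt M)\to K(1/s)$. \qed

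\section{Examples}\label{sec:ex}

\subsection{Noise Ensembles}

Let $W$ have density proportional to $e^{-N\Tr V(W)/2}$, with $V$ real analytic and $V''\ge c$, normalized so that $\rho$ has mean $0$ and variance $1$. The ESD and the largest eigenvalue converge, and $\rho$ has a square-root edge; see \cite{AGZ,BEY}. With $\Omega=\{\|X\|\le R\}$ and $R$ large, the holomorphic functional calculus shows that $W$ is a convex analytic invariant ensemble. Non-convex analytic potentials, including multi-cut ones, are covered with the random centering whenever Assumption \ref{as:noise} and \eqref{eq:edge} hold.

Next let $W=\sqrt{d/N}\,(XX^T/d-I)$, where $X$ is an $N\times d$ standard Gaussian matrix and $\kappa_N=\sqrt{N/d}\to\kappa\in(0,1)$. The Wishart density gives
\[
\nabla U(W)=\big(W+(1+N^{-1})\kappa_N\big)(I+\kappa_NW)^{-1}.
\]
Take for $\Omega$ the matrices with spectrum in a slightly enlarged Marchenko--Pastur interval. Then $W$ is a convex analytic invariant ensemble, and
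\[
K(\theta)=\frac1\theta+\frac{a^2\theta}{1-\kappa a\theta}+b^2\theta .
\]
For $\lambda=0$, the off-diagonal entries of $\wt M$ are $N^{-1/2}f(X_i\cdot X_j/\sqrt d)$, where $X_i$ are the rows of $X$.

\subsection{Transformations}

For these ensembles, Assumption \ref{as:map} holds for every nonlinear odd increasing bi-Lipschitz function, for rounding to a symmetric grid, and for $f(u)=\sin(\beta u)$ with $\beta>0$. It also holds for $f(u)=\varepsilon\,\mathrm{sign}(u)$, where $\varepsilon$ is a random sign with $0<\E\varepsilon<1$. The noiseless sign function fails the non-degeneracy condition.

\section{Conclusion and Future Works}\label{sec:conc}

For odd transformations of analytic invariant ensembles, the equivalence of $\wt M$ with $aW+bG+a\sqrt\lambda\,xx^T$ determines both the BBP threshold and the law of the subcritical edge. We have not treated the fluctuation of the outlier or the critical window around $\lambda_e=1$. Transformations with an even part, the noiseless sign function, and noise without a density, such as a Haar projection, are also outside the theorem.

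\appendix

\section{Proof of Proposition \ref{prop:gauss}}\label{app:A}

Let $B_s$ be the standard Brownian motion in the space of symmetric matrices, so that $B_1$ is a GOE matrix. By Gaussian concentration there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:BM}
(\E\|B_1\|^N)^{1/N}\le C_0,\qquad \p\Big(\sup_{s\le1}\|B_s\|>C_0\Big)\le e^{-N}.
\end{equation}

\subsection{The Reverse Heat Flow}

A function $e^{-U(s,\cdot)}$ solves the backward heat equation exactly when $\partial_sU=-\frac12\Delta U+\frac12(\nabla U,\nabla U)$. The formal solution $\sum_ks^kU_k$ with $U_0=U$ is defined on $\Omega_r$ by
\[
(k+1)U_{k+1}=-\tfrac12\Delta U_k+\tfrac12\sum_{j+l=k}(w_j,w_l),\qquad w_k=\nabla U_k .
\]
Each $w_k$ extends holomorphically to the balls in Definition \ref{def:ens}. The formal series $w=\sum_ks^kw_k$ solves the Burgers equation
\begin{equation}\label{eq:burgers}
\partial_sw=-\tfrac12\Delta w+(w\cdot\nabla)w .
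\end{equation}

\begin{lem}\label{lem:coef}
There is $T=T(r,L)>0$ such that $\|w_k(y)\|\le2LT^{-k}$ for all $k\le N/2$ and all complex symmetric $y$ at distance less than $3r/4$ from $\Omega$.
\end{lem}

\begin{proof}
Write $w_0(y+H)=\sum_jP_j(H,\dots,H)$ with $P_j$ symmetric and $j$-linear. Cauchy's estimate and polarization give $\|P_j\|\le L(4e/r)^j$.

For $u\in[0,1]$, define formal power series $H_u=\sum_{n\ge1}\epsilon^nH_u^{(n)}$ and $Y_u=\sum_{n\ge0}\epsilon^nY_u^{(n)}$ by
\[
H_u=\ii\epsilon B_u+\epsilon^2\int_0^uY_{u'}\,\dd u',\qquad Y_u=w\big(\epsilon^2(1-u),\,y+H_u\big),
\]
where each $w_k$ is replaced by its Taylor series at $y$. These equations determine the coefficients recursively, and every coefficient has all moments. Apply It\^o's formula to each coefficient. The drift of $Y$ is $\epsilon^2(-\partial_sw+(w\cdot\nabla)w-\frac12\Delta w)$, which vanishes by \eqref{eq:burgers}. Hence each $Y^{(n)}$ is a martingale, with
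\[
Y_0=\sum_k\epsilon^{2k}w_k(y),\qquad Y_1=\sum_jP_j(H_1,\dots,H_1).
\]

For $1\le n\le N$, let $\alpha_n$ and $\beta_n$ be the $L^{N/n}$ norms of $\|Y_1^{(n)}\|$ and $\|H_1^{(n)}\|$, and let $\alpha_0=L$. By the martingale property, $\alpha_n$ also bounds the corresponding norm of $Y_u^{(n)}$ for every $u$. Thus $\beta_1\le C_0$ and $\beta_n\le\alpha_{n-2}$ for $n\ge2$. H\"older's inequality gives
\[
\alpha_n\le L\sum_{j\ge1}(4e/r)^j\sum_{n_1+\dots+n_j=n}\beta_{n_1}\cdots\beta_{n_j}.
\]
Choose $\epsilon_0>0$ with $(4e/r)(C_0\epsilon_0+2L\epsilon_0^2)\le1/2$. Induction on $m\le N$ then gives
\[
\sum_{n\le m}\alpha_n\epsilon_0^n\le L\sum_{j\ge0}2^{-j}=2L .
\]
Since $\|w_k(y)\|\le\alpha_{2k}$, the lemma holds with $T=\epsilon_0^2$.
\end{proof}

Let $m=\lfloor N/2\rfloor$ and $t\le T/4$. For $s\le t$ put $U(s,\cdot)=\sum_{k\le m}s^kU_k$. On $\Omega_{r/2}$ we have $\|\nabla U(s,\cdot)\|\le3L$. The error in the equation is
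\[
\mathcal E:=\partial_sU+\tfrac12\Delta U-\tfrac12(\nabla U,\nabla U)
=\tfrac12s^m\Delta U_m-\tfrac12\sum_{\substack{j,l\le m\\ j+l\ge m}}s^{j+l}(w_j,w_l).
\]
By Cauchy's estimate, $\nabla^2U_k$ has norm at most $CT^{-k}$ as a map on matrices with the operator norm. Its eigenvalues therefore obey the same bound. The dimension is at most $N^2$, and $|(A,B)|\le N^2\|A\|\|B\|$. It follows that on $\Omega_{r/2}$
\begin{equation}\label{eq:res}
|\mathcal E|\le\delta_N:=CN^44^{-m}\to0,\qquad \nabla^2U(t,\cdot)\ge\nabla^2U-Ct .
\end{equation}

\subsection{Time Reversal}

Decrease $t$ so that $3Lt+C_0\sqrt t<r/4$. Let $\Q$ be the $\sigma$-finite law of Brownian motion $(y_s)_{s\le t}$ started from Lebesgue measure. It is invariant under time reversal. Let $\p'$ be the law of the process that starts from $W$, solves $\dd y=-\nabla U(s,y)\dd s+\dd B$ until it first lies outside $\Omega_{r/2}$, and has no drift afterwards.

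Let $\mathcal A$ be the event that the whole path lies in $\Omega_{r/2}$. On $\mathcal A$, the formulas of Girsanov and It\^o give
\begin{align}
\frac{\dd\p'}{\dd\Q}&=\exp\Big(-U(0,y_0)-\int_0^t(\nabla U,\dd y)-\tfrac12\int_0^t(\nabla U,\nabla U)\,\dd s\Big)\notag\\
&=\exp\Big(-U(t,y_t)+\int_0^t\mathcal E\,\dd s\Big).\label{eq:girs}
\end{align}
Define $\wt\Q=\mathbf 1\{y_t\in\Omega_{r/4}\}e^{-U(t,y_t)}\Q$. Given $y_t$, the reversed path is a Brownian motion under $\wt\Q$, so $\mathcal A$ has conditional probability at least $1-e^{-N}$ by \eqref{eq:BM}. By \eqref{eq:girs}, $\wt\Q(\mathcal A)\le e^{\delta_N}$. The total mass of $\wt\Q$ is therefore at most $1+o(1)$.

Conversely, the event $\{y_0\in\Omega,\ \sup_s\|y_s-y_0\|<r/4\}$ has $\p'$-probability $1-o(1)$, and $\wt\Q\ge e^{-\delta_N}\p'$ on it. So the normalization of $\wt\Q$ is within $o(1)$ of $\p'$ in total variation.

Let $Z$ have density proportional to $\mathbf 1_{\Omega_{r/4}}e^{-U(t,\cdot)}$. It is invariant and bounded. Under the normalized $\wt\Q$, the matrix $y_0$ has the law of $Z+\sqrt t\,G$, while under $\p'$ it has the law of $W$. This proves part 1. Part 3 follows from \eqref{eq:res} when $t$ is small.

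\subsection{The Spectrum of $Z$}

By the limit theorem for deformed GOE matrices \cite{AGZ}, every subsequential limit $\nu$ of the ESD of $Z$ has free convolution with the semicircle law of variance $t$ equal to $\rho$. Thus $K_\nu(\theta)=K_\rho(\theta)-t\theta$ for small $\theta$. This determines $\nu$, and gives its mean and variance.

Fix $z>E_\rho$. Write $Z+\sqrt t\,G$ in block form with respect to a top eigenvector of $Z$ and its orthogonal complement. The corner entry is $\mu_1(Z)+o(1)$. The off-diagonal block is $\sqrt t\,y$, where $y\sim\mathcal N(0,I/N)$ is independent of $Z$ and of the remaining block $W''$. With probability tending to one, $z-Z-\sqrt t\,G\ge c$. Positivity of the Schur complement then gives
\[
\mu_1(Z)\le z-t\,y^T(z-W'')^{-1}y+o(1)=z-tg_\rho(z)+o(1).
\]
The function $z-tg_\rho(z)$ is strictly increasing. Let $\bar E$ be its limit as $z\downarrow E_\rho$. Then $\mu_1(Z)\le\bar E+o(1)$ and $E_\nu\le\bar E$. The identity $g_\nu(z-tg_\rho(z))=g_\rho(z)$ holds for large $z$, and so for all $z>E_\rho$ by analyticity. This proves part 2. \qed

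\section{Proof of Proposition \ref{prop:mean}}\label{app:B}

We condition on the eigenvalues of $Z$. By passing to subsequences, we may assume $Z=ODO^T$, where $O$ is Haar distributed and $D$ is deterministic and has the properties in part 2 of Proposition \ref{prop:gauss}.

\subsection{Concentration}

If $F$ is an $\ell$-Lipschitz function of $Z$ in Frobenius norm, concentration on the special orthogonal group \cite[Section 4.4]{AGZ} gives
\begin{equation}\label{eq:conc}
\p(|F-\E F|>s)\le2e^{-cNs^2/\ell^2}.
\end{equation}
In particular, $\max_i|Z_{ii}|\to0$ and $(Z^2)_{11}\to\sigma^2$. Given the second row of $O$, the entry $Z_{12}$ is $((Z^2)_{22}-Z_{22}^2)^{1/2}$ times a coordinate of a uniform unit vector in $\mathbb R^{N-1}$. Hence $\sqrt NZ_{12}\Rightarrow\sigma\xi$, with uniformly sub-Gaussian tails.

For a Lipschitz function $\phi$, let $\phi[Z]$ be the matrix with off-diagonal entries $\phi(\sqrt NZ_{ij})$ and zero diagonal. Put $\bar\phi_N=\E\phi(\sqrt NZ_{12})$, which tends to $\E\phi(\sigma\xi)$. For a unit vector $y$, the function $y^T\phi[Z]y$ is $C\sqrt N$-Lipschitz. A union bound over a net gives, for all large $\Lambda$,
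\begin{equation}\label{eq:net}
\p\big(\|\phi[Z]-\bar\phi_N\J\|>\Lambda\sqrt N\big)\le e^{-c\Lambda^2N}.
\end{equation}
The law of $Z$ is invariant under signed permutations, so $\bar\phi_N=0$ if $\phi$ is odd.

Put
\[
\psi(u)=h(u)-au,\qquad b_1^2=\E\psi(\sigma\xi)^2,\qquad \Gamma=N^{-1/2}\psi[Z],\qquad B=aZ+\Gamma .
\]
Then $\|A_0-B\|\le C\max_i|Z_{ii}|\to0$, so it suffices to study the ESD and the extreme eigenvalues of $B$. The norm bound in \eqref{eq:noout} follows from \eqref{eq:net}. Since $\bar q=a^2+b^2-(a^2\sigma^2+b_1^2)$, part 2 of Proposition \ref{prop:gauss} gives
\begin{equation}\label{eq:K0}
K_0(\theta)=K_{\nu_a}(\theta)+b_1^2\theta,\qquad K_{\nu_a}(\theta)>a\bar E\qquad(0<\theta\le\theta_+).
\end{equation}

\subsection{Exponential Moments}

Fix $\eta\in(0,1/2)$ and let $\mathcal V=\{v\in\mathbb R^N:\ ||v|^2-1|\le\eta,\ \|v\|_\infty\le N^{-2/5}\}$.

\begin{lem}\label{lem:mgf}
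For fixed $\theta_1,\theta_2$, uniformly in $v\in\mathcal V$,
\[
\frac2N\log\E e^{\frac N2v^T(\theta_1Z+\theta_2\Gamma)v}=\frac2N\log\E e^{\frac N2\theta_1v^TZv}+\frac{b_1^2\theta_2^2|v|^4}2+o(1).
\]
\end{lem}

\begin{proof}
Let $\mathcal H=\frac N2v^T(\theta_1Z+\theta_2\Gamma)v$, and let $\E_\theta$ be the expectation tilted by $e^{\mathcal H}$. It is enough to show that
\begin{equation}\label{eq:tiltgoal}
\E_\theta\,v^T\Gamma v=\theta_2b_1^2|v|^4+o(1)
\end{equation}
locally uniformly in $\theta_2$, and then to integrate in $\theta_2$.

\emph{The effect of the tilt.} The function $\mathcal H$ is $CN$-Lipschitz, so the tilted density has second moment at most $e^{CN}$. This has two consequences. First, by the Cauchy--Schwarz inequality, the bad events in \eqref{eq:net} have tilted probability at most $e^{-N}$ when $\Lambda$ is a large constant. We may discard them, since all quantities below are polynomially bounded. Second, the relative entropy of the tilted law is at most $CN$. The entropy inequality and \eqref{eq:conc} then give, for $\ell$-Lipschitz $F$,
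\begin{equation}\label{eq:tilt}
|\E_\theta F-\E F|\le C\ell .
\end{equation}

\emph{Integration by parts.} Let $\chi$ be the bounded solution of Stein's equation $u\chi(u)-\sigma^2\chi'(u)=\psi(u)$. It is even, and $\chi,\chi',\chi''$ are bounded \cite[Lemma 2.4]{CGS}. Gaussian integration by parts gives
\begin{equation}\label{eq:stein}
\E\chi(\sigma\xi)=\E\psi'(\sigma\xi)=0,\qquad \sigma^2\,\E[\chi(\sigma\xi)\psi'(\sigma\xi)]=b_1^2 .
\end{equation}
Let $\partial_{ik}$ be the derivative along conjugation by $\exp(s(e_ie_k^T-e_ke_i^T))$. Then $\E\,\partial_{ik}F=0$ for smooth $F$. For distinct $i,j,k$, we have $\partial_{ik}Z_{ij}=Z_{kj}$ and $\partial_{ik}Z_{kj}=-Z_{ij}$.

Put $u_{ij}=\sqrt NZ_{ij}$ and $d_j=(Z^2)_{jj}-Z_{jj}^2-\sigma^2$. Summing the identity $\E\,\partial_{ik}(Z_{kj}\chi(u_{ij})e^{\mathcal H})=0$ over $k\notin\{i,j\}$ gives
\begin{equation}\label{eq:ibp}
\E_\theta\psi(u_{ij})=\frac1{\sqrt N}\E_\theta\Big[\chi(u_{ij})\sum_{k\ne i,j}Z_{kj}\partial_{ik}\mathcal H\Big]
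+\E_\theta\Big[(d_j-Z_{ij}^2)\chi'(u_{ij})+\frac2Nu_{ij}\chi(u_{ij})\Big].
\end{equation}
We multiply by $v_iv_j/\sqrt N$ and sum over $i\ne j$. The left side becomes $\E_\theta v^T\Gamma v$.

Consider the last expectation in \eqref{eq:ibp}. The terms with $Z_{ij}^2$ and $u_{ij}/N$ contribute $O(\sqrt N\|v\|_\infty^2+N^{-1/2})=o(1)$. Since $\chi'$ is odd, \eqref{eq:net} bounds the contribution of $d_j$ by $C\,\E_\theta(\sum_jv_j^2d_j^2)^{1/2}+o(1)$. The square root is $C\|v\|_\infty$-Lipschitz and has untilted mean $o(1)$. By \eqref{eq:tilt}, this contribution is also $o(1)$.

\emph{The main term.} Put $P=\theta_1\J+\theta_2\psi'[Z]$ and $Q=\chi[Z]$. Then
\[
\partial_{ik}\mathcal H=N\sum_l(v_iP_{il}Z_{kl}-v_kP_{kl}Z_{il})v_l .
\]
This expression vanishes for $k=i$, so that index may be included in the sum. Let $V=\diag(v)$, and let $\dot Z$ be $Z$ with its diagonal removed. We obtain $\E_\theta v^T\Gamma v=\E_\theta[T_1-T_2]+o(1)$, where
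\[
T_1=\Tr\big(VQV^2PVZ\dot Z\big),\qquad T_2=\Tr\big(VQV\dot ZVPVZ\big).
\]
Write $Q=\bar\chi_N\J+\wt Q$ and $P=\bar p\,\J+\wt P$, where $\bar p=\E P_{12}$. By \eqref{eq:stein}, $\bar\chi_N\to0$. By \eqref{eq:net}, we may work on the event $\mathcal G$ where $\|\wt Q\|,\|\wt P\|\le C\sqrt N$.

If $Q$ is replaced by $\J$, both traces are $O(1)$, because the entries of $P$ are bounded. If $(Q,P)$ is replaced by $(\wt Q,\J)$, both are $O(\sqrt N\|v\|_\infty^2)=o(1)$. It remains to treat the traces $\wt T_1,\wt T_2$ formed with $(\wt Q,\wt P)$.

Each of them contains four factors $V$, the two factors $\wt Q,\wt P$, and the two bounded factors $Z,\dot Z$. The maps $Z\mapsto\wt Q,\wt P$ are $C\sqrt N$-Lipschitz in Frobenius norm. Changing one factor at a time shows that on $\mathcal G$ both traces have Lipschitz constant
\[
C\|v\|_\infty^4N^{3/2}\le CN^{-1/10}.
\]
Extend them from $\mathcal G$ with the same constant and apply \eqref{eq:tilt}. This gives $\E_\theta\wt T_l=\E\wt T_l+o(1)$ for $l=1,2$.

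The untilted means are found by symmetry. Since $\chi$ and $\psi'$ are even, $\wt Q$ and $\wt P$ do not change when $Z$ is conjugated by a diagonal sign matrix. In
\[
\E\wt T_1=\sum_{i,j,l}v_i^2v_jv_l\,\E\big[\wt Q_{ij}\wt P_{il}(\dot ZZ)_{jl}\big],
\]
only the terms with $j=l$ survive. Since $(\dot ZZ)_{jj}\to\sigma^2$, \eqref{eq:stein} gives $\E\wt T_1=\theta_2b_1^2|v|^4+o(1)$. In
\[
\E\wt T_2=\sum_{i,j,k,l}v_iv_jv_kv_l\,\E\big[\wt Q_{ij}\wt P_{kl}\dot Z_{jk}Z_{li}\big],
\]
only the terms with $\{l,i\}=\{j,k\}$ survive, and their sum is $O(1/N)$. This proves \eqref{eq:tiltgoal}.
\end{proof}

\subsection{Spherical Integrals}

For $\theta>0$, a symmetric matrix $Y$ and a measure $\alpha$, define
\[
I_\theta(Y)=\Big(\frac{N\theta}{2\pi}\Big)^{N/2}\int_{\mathcal V}e^{\frac{N\theta}2v^TYv}\dd v,\qquad
F_\alpha(\theta)=\min_{z>E_\alpha}\Big(\theta z-\int\log(z-y)\,\dd\alpha(y)\Big),
\]
the latter for $\theta<g_\alpha(E_\alpha+)$. The minimum is attained at $K_\alpha(\theta)$, and $F_\alpha'=K_\alpha$.

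\begin{lem}\label{lem:sph}
Let $Y_N$ be deterministic, with bounded norm and with ESD converging to $\alpha$. Let $\theta<g_\alpha(E_\alpha+)$ and $\zeta=K_\alpha(\theta)$.
\begin{enumerate}
\item We have $\frac2N\log I_\theta(Y_N)\ge F_\alpha(\theta)-o(1)$.
\item If $\limsup\mu_1(Y_N)<\zeta$, then $\frac2N\log I_\theta(Y_N)\le F_\alpha(\theta)+O(\eta)+o(1)$.
\item Let $\delta>0$. Suppose that there are unit vectors $u$ with $\|u\|_\infty\le N^{-9/20}$ and $u^TY_Nu\ge\zeta+2\delta$. Then $\frac2N\log I_\theta(Y_N)\ge F_\alpha(\theta)+\delta'-o(1)$, where $\delta'>0$ depends only on $\alpha,\theta,\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
For part 2, write $v^TY_Nv=\zeta|v|^2-v^T(\zeta-Y_N)v$, bound the first term, and extend the Gaussian integral to $\mathbb R^N$.

We prove parts 1 and 3 together, with $\delta=0$ in part 1. Put $\zeta'=\zeta+\delta$ and $p=1-g_\alpha(\zeta')/\theta$. Then $p=0$ in part 1 and $p\in(0,1)$ in part 3. Choose $\zeta_0\in(E_\alpha,\zeta)$ and let $\Sigma=(\zeta'-\min(Y_N,\zeta_0))^{-1}$. This matrix is bounded above and below. For a standard Gaussian vector $y$, set
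\[
v=\sqrt p\,u+(N\theta)^{-1/2}\Sigma^{1/2}y .
\]
With probability at least $1/2$, we have
\[
v\in\mathcal V,\qquad |v|^2=1+o(1),\qquad |y|^2=N+o(N),\qquad v^T(Y_N-\zeta')v\ge p\delta-\theta^{-1}-o(1).
\]
The density of $v$ is $(N\theta/2\pi)^{N/2}(\det\Sigma)^{-1/2}e^{-|y|^2/2}$. The set of these $v$ therefore has volume at least $(2\pi/N\theta)^{N/2}(\det\Sigma)^{1/2}e^{N/2-o(N)}$. Restricting the integral to this set gives
\[
\frac2N\log I_\theta(Y_N)\ge\theta\zeta'-\int\log(\zeta'-y)\,\dd\alpha(y)+\theta p\delta-o(1)\ge F_\alpha(\theta)+\theta p\delta-o(1).\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

By \eqref{eq:K0}, parts 1 and 2 of Lemma \ref{lem:sph} apply to $aZ$ for all $\theta\le\theta_+$, uniformly in $O$. Integrating Lemma \ref{lem:mgf} over $\mathcal V$, we obtain
\begin{equation}\label{eq:ann}
\frac2N\log\E I_\theta(B)=F_{\nu_a}(\theta)+\frac{b_1^2\theta^2}2+O(\eta)+o(1).
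\end{equation}

\emph{The ESD.} Pass to a subsequence along which the mean ESD of $B$ converges to a measure $\varpi$. The map $Z\mapsto B$ is Lipschitz, so by \eqref{eq:conc} a fixed deviation of the ESD has probability at most $e^{-cN^2}$. Given $\Lambda$, we can therefore find an event of probability at least $1-e^{-\Lambda N}$ on which $\|B\|\le C_\Lambda$ and the ESD is uniformly $o(1)$-close to $\varpi$.

For $\theta\le1$ we have $\E I_\theta(B)^2\le\theta^Ne^{CN}$, while $F_\varpi(\theta)=\log\theta+O(1)$ for small $\theta$. If $\Lambda$ is a large constant, the Cauchy--Schwarz inequality shows that the complement of the event contributes negligibly to $\E I_\theta(B)$. For all small $\theta$ we have $K_\varpi(\theta)>C_\Lambda$. Parts 1 and 2 of Lemma \ref{lem:sph} then show that the left side of \eqref{eq:ann} is $F_\varpi(\theta)+O(\eta)+o(1)$. Letting $\eta\to0$, we get
\begin{equation}\label{eq:F}
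F_\varpi(\theta)=F_{\nu_a}(\theta)+b_1^2\theta^2/2 .
\end{equation}
Differentiation gives $K_\varpi=K_0$ near $0$. This determines $\varpi$, so the ESD converges along the full sequence.

Since $K_0'<0$ on $(0,\theta_+]$, the inverse of $K_0$ continues $g_\varpi$ analytically, with real values, along $(\omega_+,\infty)$. Hence $E_\varpi\le\omega_+$. It follows that $K_\varpi=K_0$ and \eqref{eq:F} hold on all of $(0,\theta_+)$.

\emph{Absence of outliers.} Fix $\theta<\theta_+$ and $\delta>0$, and put $\zeta=K_0(\theta)$. Suppose that $\p(\mu_1(B)>\zeta+3\delta)\ge c$ along a subsequence. Let $\phi:\mathbb R\to[0,1]$ be Lipschitz, equal to $0$ below $\zeta+2\delta$ and to $1$ above $\zeta+3\delta$. Then $m_N^2:=\E\|\phi(B)\|_F^2\ge c$. By permutation invariance, $\E|\phi(B)e_i|^2=m_N^2/N$.

The matrix function $\phi$ is Lipschitz in Frobenius norm. By \eqref{eq:conc}, with probability tending to one,
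\[
\|\phi(B)\|_F\ge m_N/2,\qquad \max_i|\phi(B)e_i|\le N^{-1/2}(m_N+\log N).
\]
Fix such a $B$, and let $y$ be a standard Gaussian vector. With positive probability,
\[
|\phi(B)y|\ge\tfrac12\|\phi(B)\|_F\qquad\text{and}\qquad\|\phi(B)y\|_\infty\le\log N\,\max_i|\phi(B)e_i| .
\]
The unit vector $u=\phi(B)y/|\phi(B)y|$ then satisfies $\|u\|_\infty\le CN^{-1/2}\log^2N$ and $u^TBu\ge\zeta+2\delta$.

By part 3 of Lemma \ref{lem:sph}, $\frac2N\log I_\theta(B)\ge F_\varpi(\theta)+\delta'-o(1)$ with probability tending to one. For small $\eta$ this contradicts \eqref{eq:ann} and \eqref{eq:F}. Letting $\delta\to0$ and $\theta\uparrow\theta_+$ proves \eqref{eq:noout}.

\emph{The resolvent.} For $\re\omega>\omega_+$, choose a bounded Lipschitz function $\phi$ that equals $(\omega-\cdot)^{-1}$ on a neighborhood of $(-\infty,\omega_+]$. With probability tending to one, $\phi(A_0)=(\omega-A_0)^{-1}$. Since $h$ is odd, the law of $A_0$ is invariant under signed permutations. So $\E\phi(A_0)$ is a multiple of the identity, and the multiple tends to $g_\varpi(\omega)$. Applying \eqref{eq:conc} to $y^T\phi(A_0)y$ for $y=x,e_1,\dots,e_N$ proves \eqref{eq:iso}. \qed

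\section{Proof of Proposition \ref{prop:dyson}}\label{app:C}

Write $H=A+\mathcal W$ with $A=\E[H\mid Z]$, and let $s_{ij}=\E[\mathcal W_{ij}^2\mid Z]$. The variance and moment hypotheses of Theorem \ref{thm:AEKS} hold by the properties listed after Proposition \ref{prop:gauss}.

\subsection{The Mean and the Variance Profile}

Taylor expansion of $h$ gives, in operator norm,
\[
\E[\wt M\mid Z]=A_0+\sqrt\lambda\,\diag(x)\,h'[Z]\,\diag(x)+o(1).
\]
Indeed, the off-diagonal remainder has Frobenius norm at most $C\sqrt N\sum_ix_i^4=o(1)$, and the diagonal corrections are $o(1)$. By \eqref{eq:net} and $\sqrt N\|x\|_\infty^2\to0$, the middle term is $a\sqrt\lambda\,xx^T+o(1)$.

Thus $A=A_0+o(1)$ for the second choice of $H$, and $A=A_0+a\sqrt\lambda\,xx^T+o(1)$ for the first. In the first case, $a\sqrt\lambda\,g_\varpi(\omega)<a\sqrt\lambda\,\theta_+<1$ for all $\omega>\omega_+$. By \eqref{eq:iso} and the secular equation, the spike creates no eigenvalue above $\omega_++o(1)$. In both cases, therefore, $\|A\|\le C$ and $\mu_1(A)\le\omega_++o(1)$.

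Fix $\omega_1\in(\omega_+,\omega_*)$, let $\mathcal D=\{\re\omega>\omega_1\}$, and put $X_0(\omega)=(\omega-A)^{-1}$. Then $\|X_0\|\le C_1$ on $\mathcal D$. A bounded rank-one change and a change of norm $o(1)$ are both negligible in $\|\cdot\|_\hs$. So \eqref{eq:iso} and equicontinuity give
\begin{equation}\label{eq:diag}
\sup_{\omega\in\mathcal D}\|\diag X_0(\omega)-g_\varpi(\omega)I\|_\hs\to0 .
\end{equation}

Next write $\cS[T]=\bar q\,\langle T\rangle I+\cR[T]$, so that
\[
\cR[T]_{ii}=\sum_j(s_{ij}-\bar q/N)T_{jj},\qquad \cR[T]_{ij}=s_{ij}T_{ji}\quad(i\ne j).
\]
The off-diagonal part of $\cR[T]$ has Frobenius norm at most $CN^{-1/2}\|T\|_\hs$. Uniformly in $i\ne j$, we have $Ns_{ij}=q(\sqrt NZ_{ij})+o(1)$. By \eqref{eq:net}, the matrix $(s_{ij}-\bar q/N)$ has operator norm $o(1)$. By \eqref{eq:conc}, its row sums are uniformly $o(1)$.

Combining these facts with \eqref{eq:diag}, we find a deterministic $\delta=\delta_N\to0$ such that, with probability tending to one, for all $T$,
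\begin{equation}\label{eq:R}
\|\cR[T]\|\le C\|T\|_\hs,\qquad \|\cR[T]\|_\hs\le\delta\|T\|_\hs,\qquad \sup_{\mathcal D}\|\cR[X_0]\|\le\delta .
\end{equation}
For the last bound, we split $X_0$ into $g_\varpi I$, the rest of its diagonal, and its off-diagonal part. Let $\mathcal Z$ be the set of $Z$ on which the estimates of this subsection hold, with deterministic rates. Then $\p(Z\in\mathcal Z)\to1$.

\subsection{Reduction to a Scalar Equation}

Let $Z\in\mathcal Z$ and $\omega\in\mathcal D$. On the set $\{\|\Xi\|\le1/(2C_1),\ \|\Xi\|_\hs\le\sqrt\delta\}$, consider the map
\[
\Xi\mapsto\cR\big[(\omega-A-\Xi)^{-1}\big].
\]
By \eqref{eq:R} and the resolvent identity, its values have $\|\cdot\|_\hs\le C\delta$ and operator norm at most $\delta+C\sqrt\delta$, and it is $C\delta$-Lipschitz in $\|\cdot\|_\hs$. It therefore has a unique fixed point $\Xi(\omega)$. This fixed point is holomorphic in $\omega$, is real for real $\omega$, and has norm $o(1)$. Put
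\[
X(\omega)=(\omega-A-\Xi(\omega))^{-1},\qquad \Phi(\omega)=\omega+\bar q\,\langle X(\omega)\rangle .
\]
Then $-X(\omega)$ solves the equation in \eqref{eq:MDE} at $z=\Phi(\omega)$. Uniformly on $\mathcal D$, $\Phi$ converges to $\Phi_\infty(\omega)=\omega+\bar q\,g_\varpi(\omega)$.

We have $\Phi_\infty\circ K_0=K$ and $K_0'(\theta_*)=-\bar q$. Hence
\[
\Phi_\infty(\omega_*)=E_*,\qquad \Phi_\infty'(\omega_*)=0,\qquad \bar q^{\,2}\Phi_\infty''(\omega_*)=K''(\theta_*)>0,
\]
and $\Phi_\infty'>0$ on $(\omega_*,\infty)$. By Cauchy's estimates, $\Phi$ has a real critical point $\omega_N\to\omega_*$, and $\Phi'>0$ on $(\omega_N,\infty)$. Put $\tau=\Phi(\omega_N)$.

The inverse $\omega(z)$ of $\Phi$ on $(\omega_N,\infty)$ continues holomorphically to a neighborhood of $(\tau,\infty)$ and to a half-plane $\{\re z>C\}$. It also continues to a slit disc $\{|z-\tau|<c\}\setminus(-\infty,\tau]$ with $c$ independent of $N$, where
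\begin{equation}\label{eq:sqrt}
\omega(z)=\omega_N+\sqrt{2(z-\tau)/\Phi''(\omega_N)}+O(|z-\tau|).
\end{equation}

For large $|z|$, the equation in \eqref{eq:MDE} has at most one solution of norm at most $1$, by contraction. Since $\|\sM(z)\|\le1/\im z$, we get $\sM(z)=-X(\omega(z))$ when $\re z$ and $\im z$ are large. By analytic continuation, this identity holds on the part of the above domain in the upper half-plane.

It follows that $\varrho$ vanishes on $(\tau,\infty)$ and that $\sM$ is bounded near $\tau$. Together with $\|\sM(z)\|\le1/\im z$, this gives the boundedness hypothesis. Moreover, $\langle\sM(z)\rangle=(\omega(z)-z)/\bar q$. So \eqref{eq:sqrt} shows that $\tau$ is a square-root edge, with
\[
\hat\gamma=\Big(\frac2{\bar q^{\,2}\Phi''(\omega_N)}\Big)^{1/3}\to\gamma,\qquad \tau\to E_* .
\]
This verifies the hypotheses of Theorem \ref{thm:AEKS} and proves part 1.

For the second choice of $H$, we have $\|X(\omega)-(\omega-A_0)^{-1}\|\to0$. By \eqref{eq:iso}, $x^T\sM(z)x\to-g_\varpi(\Phi_\infty^{-1}(z))=-K^{-1}(z)$. This is part 2.

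\subsection{Concentration of the Edge}

Let $Z,Z'\in\mathcal Z$, and use primes for the objects built from $Z'$. The mean and variance functions are Lipschitz, so
\[
\|A-A'\|_\hs\le C\|Z-Z'\|_\hs,\qquad |s_{ij}-s_{ij}'|\le CN^{-1/2}|Z_{ij}-Z_{ij}'| .
\]
The second bound and the Cauchy--Schwarz inequality give $\|(\cR-\cR')[X']\|_\hs\le C\|Z-Z'\|_\hs$. By the resolvent identity and \eqref{eq:R},
\[
\|X-X'\|_\hs\le C\|Z-Z'\|_\hs+C\delta\|X-X'\|_\hs .
\]
Hence $\langle X\rangle$ changes by at most $C\|Z-Z'\|_\hs$, uniformly on $\mathcal D$. Since $\tau$ is the minimum of $\Phi$ on a fixed real interval around $\omega_*$, we get $|\tau(Z)-\tau(Z')|\le C\|Z-Z'\|_\hs$.

Thus $\tau$ is $C/N$-Lipschitz on $\mathcal Z$ for the norm of the inner product $(\cdot,\cdot)$. Extend it to all symmetric matrices with the same constant. In the convex case, part 3 of Proposition \ref{prop:gauss} and the Poincar\'e inequality for uniformly log-concave measures show that the extension has variance $O(N^{-2})$. Taking $\tau_N$ to be its mean proves part 3. \qed

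\begin{thebibliography}{99}

\bibitem{AEKS} J.~Alt, L.~Erd\H os, T.~Kr\"uger, and D.~Schr\"oder. Correlated random matrices: band rigidity and edge universality. \emph{Ann. Probab.} 48, 2020.

\bibitem{AGZ} G.~Anderson, A.~Guionnet, and O.~Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{BBP} J.~Baik, G.~Ben Arous, and S.~P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33, 2005.

\bibitem{BCMS} J.~Barbier, F.~Camilli, M.~Mondelli, and M.~S\'aenz. Fundamental limits in structured principal component analysis and how to reach them. \emph{Proc. Natl. Acad. Sci. USA} 120, 2023.

\bibitem{BGN} F.~Benaych-Georges and R.~R.~Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.} 227, 2011.

\bibitem{BP} L.~Benigni and S.~P\'ech\'e. Largest eigenvalues of the conjugate kernel of single-layered neural networks. arXiv:2201.04753.

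\bibitem{BV} H.~Bercovici and D.~Voiculescu. Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables. \emph{Probab. Theory Related Fields} 103, 1995.

\bibitem{BEY} P.~Bourgade, L.~Erd\H os, and H.-T.~Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332, 2014.

\bibitem{CM} S.~Chatterjee and E.~Meckes. Multivariate normal approximation using exchangeable pairs. \emph{ALEA} 4, 2008.

\bibitem{CGS} L.~H.~Y.~Chen, L.~Goldstein, and Q.-M.~Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{CS} X.~Cheng and A.~Singer. The spectrum of random inner-product kernel matrices. \emph{Random Matrices Theory Appl.} 2, 2013.

\bibitem{CI} P.~Constantin and G.~Iyer. A stochastic Lagrangian representation of the three-dimensional incompressible Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 61, 2008.

\bibitem{EPRSY} L.~Erd\H os, S.~P\'ech\'e, J.~Ram\'irez, B.~Schlein, and H.-T.~Yau. Bulk universality for Wigner matrices. \emph{Comm. Pure Appl. Math.} 63, 2010.

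\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette, and Z.~Wang. Anisotropic local law for non-separable sample covariance matrices. arXiv:2602.17960.

\bibitem{FM} Z.~Fan and A.~Montanari. The spectral norm of random inner-product kernel matrices. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem{Fol} H.~F\"ollmer. Time reversal on Wiener space. In \emph{Stochastic Processes: Mathematics and Physics}, Lecture Notes in Math. 1158, 1986.

\bibitem{GH} A.~Guionnet and J.~Husson. Large deviations for the largest eigenvalue of Rademacher matrices. \emph{Ann. Probab.} 48, 2020.

\bibitem{GM} A.~Guionnet and M.~Ma\"ida. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222, 2005.

\bibitem{Joh} K.~Johansson. Universality of the local spacing distribution in certain ensembles of Hermitian Wigner matrices. \emph{Comm. Math. Phys.} 215, 2001.

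\bibitem{LL} A.~Lee and J.~O.~Lee. Fluctuations of the largest eigenvalues of transformed spiked Wigner matrices. arXiv:2502.04720.

\bibitem{LS} J.~O.~Lee and K.~Schnelli. Edge universality for deformed Wigner matrices. \emph{Rev. Math. Phys.} 27, 2015.

\bibitem{LKZ} T.~Lesieur, F.~Krzakala, and L.~Zdeborov\'a. MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. \emph{Allerton Conference}, 2015.

\bibitem{Ona} A.~Onatski. Testing hypotheses about the number of factors in large factor models. \emph{Econometrica} 77, 2009.

\bibitem{PWBM} A.~Perry, A.~S.~Wein, A.~S.~Bandeira, and A.~Moitra. Optimality and sub-optimality of PCA I: spiked random matrix models. \emph{Ann. Statist.} 46, 2018.

\bibitem{SW} R.~Speicher and A.~Wendel. Entrywise application of non-linear functions on orthogonally invariant matrices. arXiv:2412.06943.

\bibitem{TWnl} Tracy--Widom--Airy statistics at each spectral edge for sample covariance matrices with non-linear data. arXiv:2612.21535.

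\end{thebibliography}
\end{document}
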